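\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\va}{\varphi}

\begin{document}
\title[On discrete orbits for a cylindrical transformation]{On
discrete orbits for a cylindrical transformation given by a
lacunary cosine series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discrete orbits of cylindrical transformations
$(x,y)\mapsto(x+\alpha,y+\va(x))$, where $\va:\T\to\R$ is
continuous and has zero mean. Fr\k{a}czek and Lema\'nczyk proved
that for almost every $\alpha$ one can choose $\va$ so that each of
the four types of discrete orbits occurs over a set of Hausdorff
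dimension at least $1/2$. Dymek extended this to every irrational
$\alpha$ and to dimension $1$. We give a short proof of the stronger
statement, without continued fractions. Our $\va$ is a cosine series
whose ergodic sums, divided by the square root of time, are Riemann
sums of one integral. All four types come from a single application
of dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}
Let $Tx=x+\alpha$ be an irrational rotation of $\T=\R/\Z$. A
continuous function $\va:\T\to\R$ determines the cylindrical
transformation
\[T_\va:\T\times\R\to\T\times\R,\qquad T_\va(x,y)=(x+\alpha,y+\va(x)).\]
Its iterates are $T_\va^m(x,y)=(x+m\alpha,y+\va^{(m)}(x))$, where
$\va^{(0)}=0$ and
\[\va^{(m)}(x)=\sum_{j=0}^{m-1}\va(x+j\alpha),\qquad
\va^{(-m)}(x)=-\sum_{j=1}^{m}\va(x-j\alpha)\qquad\text{for }m\geq1.\]
Thus $(x,y)$ has a closed discrete orbit exactly when
$|\va^{(m)}(x)|\to\infty$ as $|m|\to\infty$. Such orbits come in four
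types, indexed by $s_-,s_+\in\{-,+\}$ and lying over the sets
\[D^{s_-s_+}(\alpha,\va)=\Big\{x\in\T:
\lim_{m\to-\infty}\va^{(m)}(x)=s_-\infty,\
\lim_{m\to+\infty}\va^{(m)}(x)=s_+\infty\Big\}.\]
If the mean of $\va$ is not zero then every orbit is discrete. For
zero mean the following classical fact applies.

\begin{Prop}[see \cite{Go-He} or \cite{Le-Me}]\label{trans}
If $\va:\T\to\R$ is continuous, has zero mean and is not of the form
$f-f\circ T$ with $f$ continuous, then $T_\va$ has a dense orbit.
\end{Prop}

\noindent The sums of $f-f\circ T$ are bounded, so in the zero mean
case a discrete orbit is always accompanied by a dense one. The first
example of this coexistence is due to Besicovitch \cite{Be}. We use
Proposition~\ref{trans} only for this interpretation of the result.

Fr\k{a}czek and Lema\'nczyk \cite{Fr-Le} asked how large the sets
$D^{s_-s_+}(\alpha,\va)$ can be when $\va$ has zero mean. Their main
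result \cite[Theorems~8 and~9]{Fr-Le} provides, for almost every
$\alpha$, a continuous $\va$ with zero mean for which all four sets
have Hausdorff dimension at least $1/2$. It also gives the bound
$1/(1+\gamma)$ whenever the denominators of $\alpha$ satisfy
$q_{n+1}\leq Cq_n^\gamma$ infinitely often, where $\gamma\geq1$.
Dymek \cite{Dy} refined their construction and reached dimension $1$
for every irrational $\alpha$. Later Kochergin \cite{Ko} showed that
the forward sums can exceed any prescribed sublinear rate on a set of
dimension $1$ (see also \cite[Section~3]{Mo}). In all these papers
$\va$ is a series of piecewise linear functions. In \cite{Fr-Le} and
\cite{Dy} the periods and slopes are fitted to the convergents of
$\alpha$, and the cases $s_-=s_+$ and $s_-\neq s_+$ require different
estimates.

The purpose of this note is a short proof that for every irrational
$\alpha$ there is a continuous $\va$ with zero mean such that
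\[\dim_HD^{s_-s_+}(\alpha,\va)=1\quad\text{for all }s_-,s_+\in\{-,+\}.\]
This contains both bounds of \cite{Fr-Le}. The H\"older and smooth
examples of \cite{Fr-Le} are separate results, which we do not discuss.

In Section~\ref{constr} we choose rapidly growing integers $k_n$ with
$k_n\alpha$ close to $1/n^2$ modulo $1$, and we put
\[\va(x)=\sum_{n=1}^\infty\big(\cos2\pi k_nx-\cos2\pi k_n(x+\alpha)\big).\]
The only property of $\alpha$ involved is that the multiples of an
irrational number are dense modulo $1$. If $k_nx$ converges to some
$t\in\T$, then $\va^{(m)}(x)/\sqrt{|m|}$ converges as $m\to\pm\infty$,
and the signs of the two limits are determined by $t$. In
Section~\ref{dim} we check that for each $t$ such points $x$ form a
set of dimension $1$.

Several ingredients are borrowed. Trigonometric series of this kind
which tend to infinity go back to Poincar\'e \cite{Po}, who used
$\sum a^n\sin\lambda^n\tau$ with $\lambda$ a quadratic unit.
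Moshchevitin \cite{Mo} describes that example and uses trigonometric
terms to make the sums at the single point $x=0$ grow. Summing
coboundaries, and looking for the four types at the phases
$0,\frac14,\frac12,\frac34$, are ideas of \cite{Fr-Le}. Obtaining
full dimension from very high frequencies is the idea of \cite{Dy}.
Lemma~\ref{lemdim} is an easy case of classical results on lacunary
sequences (see \cite{Eg}, \cite{Er-Ta}), and we include its proof.
Our contribution is the choice $k_n\alpha\approx1/n^2$ with equal
coefficients, which replaces the estimates of ergodic sums by the
computation of one limit.

\section{Construction}\label{constr}
We write $\{x\}$ for the fractional part of $x$. Fix an irrational
$\alpha$. Choose natural numbers $k_1=1,k_2,k_3,\ldots$ such that for
every $n\geq1$
\begin{equation}\label{angle}
1-\frac1n<n^2\theta_n<1,\quad\text{where }\theta_n=\{k_n\alpha\},
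\end{equation}
and
\begin{equation}\label{growth}
k_n\geq(n!)^n,\qquad nk_n\text{ divides }k_{n+1}.
\end{equation}
This is possible by induction. The value $k_1=1$ is admissible. Once
$k_n$ is chosen, $nk_n\alpha$ is irrational, so the fractional parts
of its positive multiples visit every open subinterval of $(0,1)$
infinitely often. Hence a suitable large multiple of $nk_n$ serves as
$k_{n+1}$.

Set
\begin{equation}\label{defphi}
\va(x)=\sum_{n=1}^\infty\big(\cos2\pi k_nx-\cos2\pi k_n(x+\alpha)\big).
\end{equation}
The $n$--th term has zero mean, and its modulus is at most
$2\pi\theta_n<2\pi/n^2$. Therefore $\va$ is continuous and has zero
mean. Each term telescopes along orbits of $T$, so for every $m\in\Z$
\begin{equation}\label{sums}
\va^{(m)}(x)=\sum_{n=1}^\infty
\big(\cos2\pi k_nx-\cos2\pi(k_nx+m\theta_n)\big).
\end{equation}
For $t\in[0,1)$ let
\[E_t=\{x\in\T:k_nx\to t\text{ in }\T\text{ as }n\to\infty\}.\]

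\begin{Lemma}\label{lemlim}
There are constants $A,B>0$ such that for all $t\in[0,1)$ and $x\in E_t$
\[\lim_{m\to\pm\infty}\frac{\va^{(m)}(x)}{\sqrt{|m|}}
=A\cos2\pi t\pm B\sin2\pi t.\]
\end{Lemma}

\begin{proof}
For $m\neq0$ define a step function on $(0,\infty)$ by
\[g_m(u)=\cos2\pi k_nx-\cos2\pi(k_nx+m\theta_n),\quad\text{where }
n=\big\lceil u\sqrt{|m|}\,\big\rceil.\]
Its steps have length $1/\sqrt{|m|}$, so (\ref{sums}) says that
\[\frac{\va^{(m)}(x)}{\sqrt{|m|}}=\int_0^\infty g_m(u)\,du.\]
By (\ref{angle}), $|m\theta_n|\leq|m|/n^2\leq u^{-2}$. Hence
$|g_m(u)|\leq\min(2,2\pi u^{-2})$, an integrable bound independent of
$m$. Now fix $u$ and let $m\to\pm\infty$. Then $n\to\infty$, so
$k_nx\to t$ in $\T$ and, by (\ref{angle}),
$m\theta_n=(m/n^2)(n^2\theta_n)\to\pm u^{-2}$. Thus $g_m(u)$ tends to
\[\cos2\pi t-\cos2\pi(t\pm u^{-2})
=(1-\cos2\pi u^{-2})\cos2\pi t\pm(\sin2\pi u^{-2})\sin2\pi t.\]
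Dominated convergence gives the stated limit with
\[A=\int_0^\infty(1-\cos2\pi u^{-2})\,du,\qquad
B=\int_0^\infty\sin2\pi u^{-2}\,du.\]
Clearly $A>0$. Substituting $v=u^{-2}$ and pairing each positive arch
of the sine with the negative arch that follows it, we get
\[B=\frac12\sum_{j=0}^\infty\int_j^{j+1/2}
\Big(v^{-3/2}-\big(v+\tfrac12\big)^{-3/2}\Big)\sin2\pi v\,dv>0.\qedhere\]
\end{proof}

\section{Hausdorff dimension of $D^{s_-s_+}(\alpha,\va)$}\label{dim}
It remains to see that the sets $E_t$ are large. This depends only on
(\ref{growth}).

\begin{Lemma}\label{lemdim}
For every $t\in[0,1)$ we have $\dim_HE_t=1$.
\end{Lemma}

\begin{proof}
We regard $E_t$ as a $1$--periodic subset of $\R$ and construct a
random point in it. Put $r_n=k_{n+1}/k_n$, which is a multiple of $n$.
Among the intervals $[l/n,(l+1)/n)$, $0\leq l<n$, let $J_n$ be the one
containing $t$. Exactly $r_n/n$ digits $d\in\{0,\ldots,r_n-1\}$ satisfy
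$[d/r_n,(d+1)/r_n)\subset J_n$. Choose $d_n$ uniformly among them,
independently for different $n$, and set
\[x=\sum_{j=1}^\infty\frac{d_j}{k_{j+1}},\qquad
x_n=\sum_{j=1}^n\frac{d_j}{k_{j+1}}.\]
Since $d_j/k_{j+1}\leq1/k_j-1/k_{j+1}$, we have
\begin{equation}\label{tail}
0\leq x-x_n\leq1/k_{n+1}.
\end{equation}
As $k_nx_n\equiv d_n/r_n$ modulo $1$, it follows that $k_nx$ lies,
modulo $1$, in $[d_n/r_n,(d_n+1)/r_n]\subset\overline{J_n}$. So $k_nx$
is within $1/n$ of $t$ in $\T$, and $x$ always belongs to $E_t$.

The number $x_n$ is a multiple of $1/k_{n+1}$ and determines the digits
$d_1,\ldots,d_n$. Hence it takes each of its values with probability
$\prod_{j\leq n}(j/r_j)=n!/k_{n+1}$. Let $I$ be an interval of length
$0<|I|<1$, and choose $n$ with $1/k_{n+1}\leq|I|<1/k_n$. By
(\ref{tail}), the event $x\in I$ leaves at most
$k_{n+1}|I|+2\leq3k_{n+1}|I|$ possible values for $x_n$. In view of
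(\ref{growth}),
\[\PP(x\in I)\leq3\,n!\,|I|\leq3\,k_n^{1/n}|I|\leq3\,|I|^{1-1/n}.\]
Here $n\to\infty$ as $|I|\to0$. So, given $0<\beta<1$, every cover of
$E_t$ by sufficiently short intervals $I_1,I_2,\ldots$ satisfies
\[1\leq\sum_i\PP(x\in I_i)\leq3\sum_i|I_i|^\beta.\]
Thus $\dim_HE_t\geq\beta$ for every $\beta<1$.
\end{proof}

\begin{Th}\label{main}
For every irrational $\alpha$ there is a continuous function
$\va:\T\to\R$ with zero mean such that
$\dim_HD^{s_-s_+}(\alpha,\va)=1$ for all $s_-,s_+\in\{-,+\}$.
\end{Th}

\begin{proof}
Let $\va$ be given by (\ref{defphi}). By Lemma~\ref{lemlim},
\begin{align*}
E_0&\subset D^{++}(\alpha,\va),& E_{1/4}&\subset D^{-+}(\alpha,\va),\\
E_{1/2}&\subset D^{--}(\alpha,\va),& E_{3/4}&\subset D^{+-}(\alpha,\va),
\end{align*}
and by Lemma~\ref{lemdim} each of these sets has dimension $1$.
\end{proof}

By Proposition~\ref{trans}, this $T_\va$ is also topologically
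transitive.

\begin{Remark}
The argument gives the exact order of growth of the sums on these
sets, and the order can be varied. For $p>1$ replace $n^2$ by $n^p$ in
(\ref{angle}). The proof of Lemma~\ref{lemlim} then works with
$|m|^{1/p}$, $u^{-p}$ and $v^{-1-1/p}$ in place of $\sqrt{|m|}$,
$u^{-2}$ and $v^{-3/2}$. Lemma~\ref{lemdim} is unaffected.
\end{Remark}

\end{document}
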